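# Faster Exact, Approximate, and Dynamic Maximum Clique in Disk Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the maximum clique (MC) problem for $n$ disks of arbitrary radii in the plane. Let $\omega$ denote the clique number. We prove that every clique passes a geometric test described by $O(\sqrt\omega)$ of its own disks, and that all disks passing such a test split into two cliques. Combining this with Bhore and Chan's method for geometric vertex cover, we obtain the following.

- A maximum clique can be found in $2^{O(\sqrt\omega\log\omega)}\,n\operatorname{polylog}n$ time. The best earlier bound known to us is $2^{\widetilde O(n^{2/3})}$.
- A $(1-\varepsilon)$-approximate clique can be found in $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}\,n\operatorname{polylog}n$ expected time. The earlier scheme for arbitrary radii takes $2^{\widetilde O(1/\varepsilon^3)}n^{O(1)}$ time. We also give a deterministic efficient approximation scheme.
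- If the radii lie within a constant factor of each other, a $(1-\varepsilon)$-approximate clique can be maintained under insertions and deletions in polylogarithmic amortized time.

## 1 Introduction

A *clique* in a set of closed disks is a subset whose members pairwise intersect. They need not have a common point. Finding a largest clique is one of the oldest algorithmic questions about geometric intersection graphs. Clark, Colbourn, and Johnson [CCJ90] solved it in polynomial time for unit disks, by guessing two disks that confine the solution to a union of two cliques. The rest is a bipartite vertex cover problem. For arbitrary radii, to our knowledge, neither a polynomial-time algorithm nor an NP-hardness proof is known.

**Geometric MC.** For a long time, the best approximation factor for arbitrary disks was 2 [AW05]. Bonamy et al. [B+21] gave an exact algorithm with running time $2^{\widetilde O(n^{2/3})}$. They also gave a randomized efficient polynomial-time approximation scheme (EPTAS) with running time $2^{\widetilde O(1/\varepsilon^3)}n^{O(1)}$, and a deterministic scheme with running time $n^{\widetilde O(1/\varepsilon^3)}$. These algorithms rely on the fact that the complement of a disk graph has no two disjoint, mutually non-adjacent odd cycles. The approach was extended to more general graphs by Dvořák and Pekárek [DP23], and to homothets of a centrally symmetric convex body by Bonnet, Grelier, and Miltzow [BGM20]. Keil and Mondal [KM25] solved the case of $t$ distinct radii in $n^{2t+O(1)}$ time.

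Many hard problems on disk graphs have $2^{\widetilde O(\sqrt n)}$-time algorithms based on separators. Separators of the graph do not help for MC, whose hard instances are dense.

> **Problem 1.** Can MC for disks of arbitrary radii be solved in $2^{\widetilde O(\sqrt n)}$ time?

**Near-linear and dynamic MC.** Gao et al. [G+25] gave near-linear-time approximation schemes for unit disks and for disks with $t$ distinct radii. The latter takes $\widetilde O(f(t)(1/\varepsilon)^{O(t)}n)$ time for an exponential function $f$, so it does not handle general inputs. We know of no earlier dynamic approximation scheme for MC.

> **Problem 2.** Does MC for disks of arbitrary radii have a near-linear-time approximation scheme?

**Our contributions.** We answer both questions positively. Table 1 lists the results. Throughout, $E(\varepsilon)$ stands for a quantity of the form $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$, and $\widetilde O$ hides polylogarithmic factors.

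| Task | Earlier time | New time | Reference |
|---|---|---|---|
| Exact | $2^{\widetilde O(n^{2/3})}$ | $2^{O(\sqrt\omega\log\omega)}\,\widetilde O(n)$ | Theorem 1 |
| Ratio $1-\varepsilon$, deterministic | $n^{\widetilde O(1/\varepsilon^3)}$ | $E(\varepsilon)\,n^{O(1)}$ | Theorem 2 |
| Ratio $1-\varepsilon$, randomized | $2^{\widetilde O(1/\varepsilon^3)}n^{O(1)}$ | $E(\varepsilon)\,\widetilde O(n)$ | Theorem 3 |
| Ratio $1-\varepsilon$, dynamic, radii in $[1,\Phi]$ | none | $E(\varepsilon)\,\widetilde O(\Phi^2)$ per update | Theorem 4 |

*Table 1: Results on MC for disks. Earlier bounds are from [B+21].*

Two limitations should be noted.

- We do not decide whether exact MC is in P.
- Our algorithms take the disks as input, whereas those of [B+21] need only the graph. We work on a real RAM with constant-degree algebraic primitives.

**Our framework and techniques.** Bhore and Chan [BC24] approximate vertex cover in intersection graphs with three ingredients: a kernel whose size is proportional to the optimum, multiplicative weight update (MWU) driven by a data structure that finds a lightest edge, and periodic rebuilding. Their MWU routine never lists the edges. We apply it to the *disjointness* graph, where two disks are adjacent if they do not meet. A clique of disks is the complement of a vertex cover of this graph.

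The obstacle is that the vertex cover LP has an integrality gap unless odd cycles are dealt with. Our main new tool, called a *fence*, removes all odd cycles at once.

We represent each disk by its support function. The lower envelope of these functions for a clique $R$ defines a triangulated polygon with $O(|R|)$ vertices. Identifying opposite directions turns the polygon into a projective plane, which has a one-sided cycle of length $O(\sqrt{|R|})$. Constraints placed along this cycle make the disjointness graph bipartite. Taking $R$ to be the optimal clique gives the exact algorithm. Taking $R$ to be an $\varepsilon^2$-net of it gives a fence of length $O(1/\varepsilon)$.

Some of the ingredients have precedents. Reducing to two cliques goes back to [CCJ90] and also drives [KM25]. The smallest-disk kernel and sampling from the unknown clique appear in [B+21]. Guessing a short cycle in a diagram defined by the optimal solution is in the spirit of Marx and Pilipczuk [MP15].

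## 2 Reduction to the Bipartite Case

A *direction* is a point of the unit circle. A disk $p$ with center $c_p$ and radius $r_p$ has support function $h_p(u)=\langle c_p,u\rangle+r_p$. The minimum of $h_p(u)+h_q(-u)$ over all directions is $r_p+r_q-\|c_p-c_q\|$. Therefore

$$p\cap q=\emptyset\quad\Longleftrightarrow\quad h_p(u)+h_q(-u)<0\ \text{ for some direction }u. \tag{1}$$

A *wave* is the restriction of an affine function to the unit circle. Support functions of disks are waves, and so are differences of waves. We use three elementary facts about a nonzero wave $f$:

- it has at most two zeros;
- the set $\{f<0\}$ is connected;
- if this set is nonempty, then $f>0$ outside its closure.

### 2.1 Two Cliques via Fences

A *fence* of length $k$ consists of directions $a_0,\dots,a_k$, where consecutive directions are distinct and $a_k=-a_0$. For each $i=1,\dots,k$, it also specifies a wave $g_i$ and a *chord* $e_i$, which is either $\{a_{i-1},a_i\}$ or $\{-a_{i-1},-a_i\}$.

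A disk $p$ *passes* the fence if, for every $i$,

- **(F1)** $h_p(u)\ge g_i(u)$ for both endpoints $u$ of $e_i$;
- **(F2)** $h_p(u)+g_i(-u)\ge0$ for every direction $u$.

Each condition takes constant time to test.

**Lemma 1.** *The disks that pass a fence of length $k$ can be split into two cliques, in $O(k)$ time per disk.*

*Proof.* The endpoints of $e_i$ divide the circle into two open arcs. Label them 0 and 1 arbitrarily.

Let $p$ pass the fence. The set $\{h_p<g_i\}$ is connected, and by (F1) it avoids both endpoints of $e_i$. Hence it lies in one of the two arcs. Let $s_i(p)$ be the label of that arc, or 0 if the set is empty. We can find $s_i(p)$ by locating a minimum of $h_p-g_i$. Give $p$ the color $\sum_i s_i(p)\bmod 2$.

Suppose that $p$ and $q$ pass and are disjoint. The inequality in (1) holds on an open set, so it holds for some $u\notin\{\pm a_0,\dots,\pm a_k\}$. Applying (F2) to $q$ and to $p$ gives, for every $i$,

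$$h_p(u)<-h_q(-u)\le g_i(u),\qquad h_q(-u)<-h_p(u)\le g_i(-u).$$

Thus $s_i(p)$ is the label of the arc containing $u$, and $s_i(q)$ is the label of the arc containing $-u$.

These labels differ exactly when the line through $u$ and $-u$ separates the endpoints of $e_i$. The line is symmetric about the origin, so this happens exactly when it separates $a_{i-1}$ from $a_i$. Since $a_0$ and $a_k=-a_0$ lie on opposite sides of the line, it happens for an odd number of indices. So $p$ and $q$ have different colors. ∎

### 2.2 Short Fences via Triangulations

The next lemma is a form of Albertson and Hutchinson's bound on noncontractible cycles in triangulations [AH78]. We prove the version we need by a standard area argument.

**Lemma 2.** *Let $A=-A$ be a set of $N\ge4$ directions. Let $T$ be a triangulation of the convex polygon with vertex set $A$, and let $H$ be the union of the graphs $T$ and $-T$. Then $H$ has a path with fewer than $\sqrt{2N}$ edges from some vertex $x$ to $-x$.*

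*Proof.* Let $d$ be the distance in $H$, and let $\ell=\min_x d(x,-x)$. We may assume $\ell\ge2$. Take a path $\gamma_0,\dots,\gamma_\ell=-\gamma_0$ attaining the minimum. Since $H$ is invariant under negation, setting $\gamma_{t+\ell}=-\gamma_t$ extends it to a closed walk $\Gamma$ of length $2\ell$.

For $t\le t'\le t+\ell$, we have

$$\ell\le d(\gamma_t,\gamma_{t+\ell})\le d(\gamma_t,\gamma_{t'})+(t+\ell-t').$$

Hence $d(\gamma_t,\gamma_{t'})=t'-t$. In other words, distances along $\Gamma$ equal distances in $H$.

Put $j=\lfloor\ell/2\rfloor$. Map each vertex $v$ to the point $F(v)=(d(v,\gamma_0),d(v,\gamma_j))$, and map edges to segments. Then $F(\Gamma)$ traverses once the boundary of the rectangle with corners

$$(0,j),\quad (j,0),\quad (\ell,\ell-j),\quad (\ell-j,\ell).$$

This rectangle has area $2j(\ell-j)\ge(\ell^2-1)/2$.

We claim that the edge set of $\Gamma$ is a sum, modulo 2, of triangles of $T$ and $-T$. Adding triangles of the appropriate triangulation replaces any diagonal by a path along the polygon. After all diagonals are replaced, we have a subgraph of the polygon's boundary with all degrees even. It is either empty or the entire boundary, and the latter is the sum of all triangles of $T$. This proves the claim.

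A generic point of the rectangle has odd winding number with respect to $F(\Gamma)$. By the claim, it lies inside the image of some triangle. Adjacent vertices differ by at most 1 in each coordinate of $F$, so each image lies in a unit square and has area at most $1/2$. There are at most $2(N-2)$ triangles. Thus $(\ell^2-1)/2\le N-2$, which gives $\ell^2<2N$. ∎

We next specify a finite supply of fences. For a nonempty set $P$ of disks, let $U(P)$ consist of the four axis directions and all directions $\pm u$ such that two distinct support functions from $P$ agree at $u$. Let $G(P)$ consist of the waves that interpolate three pairs $(u,h_p(u))$, where the three directions are distinct members of $U(P)$ and the disks belong to $P$.

A fence is *over $P$* if its directions belong to $U(P)$ and its waves belong to $G(P)$. Both sets have polynomial size. Hence the fences over $P$ of length at most $k$ can be listed in $(2|P|)^{O(k)}$ time.

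**Lemma 3.** *Let $R$ be a nonempty set of disks, and let $\lambda(u)=\min_{p\in R}h_p(u)$. There is a fence over $R$ of length less than $\sqrt{8|R|}$ such that, for every $i$, we have $g_i\ge\lambda$ on the whole circle and $g_i=\lambda$ at both endpoints of $e_i$.*

*Proof.* Distinct waves agree in at most two points. The cyclic sequence of support functions appearing on $\lambda$ is therefore a Davenport–Schinzel sequence of order 2, so $\lambda$ has at most $2|R|-2$ breakpoints [SA95]. Let $A$ consist of the breakpoints, their negatives, and the four axis directions. Then $A\subseteq U(R)$ and $4\le|A|\le4|R|$.

Lift each $u\in A$ to $(u,\lambda(u))\in\mathbb R^3$ and take the upper convex hull. All lifted points are vertices, because their projections are in convex position. Triangulating the faces and projecting gives a triangulation $T$ of the polygon with vertex set $A$. Each triangle comes with a wave $g\in G(R)$ that equals $\lambda$ at its three vertices and is at least $\lambda$ on $A$.

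We show that $g\ge\lambda$ everywhere. Suppose this fails on the open arc between two consecutive directions $a,b\in A$. On the closed arc, $\lambda=h_p$ for a single disk $p\in R$. The wave $g-h_p$ is nonnegative at $a$ and $b$ and negative somewhere between them. Its negative set is thus contained in the open arc, and it is strictly positive outside the closed arc.

The triangle has a vertex $v\notin\{a,b\}$, which lies outside the closed arc. At that vertex, $g(v)=\lambda(v)\le h_p(v)$, a contradiction.

Lemma 2 now gives a path $a_0,\dots,a_k=-a_0$ in $T\cup(-T)$ with $k<\sqrt{8|R|}$. For each $i$, let $e_i$ be an edge of $T$ equal to $\{a_{i-1},a_i\}$ or to its negative. Let $g_i$ be the wave of a triangle containing $e_i$. ∎

### 2.3 Shorter Fences via Nets

Identify a disk $p$ with the point $(c_p,r_p)\in\mathbb R^3$. For fixed $u$ and $t$, the condition $h_p(u)<t$ defines a halfspace.

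**Lemma 4.** *Let $K$ be a clique and let $R\subseteq K$ be nonempty. Suppose every open halfspace that misses $R$ contains at most $\eta|K|$ disks of $K$. Then some fence over $R$, of length $k<\sqrt{8|R|}$, is passed by all but at most $2k\eta|K|$ disks of $K$.*

*Proof.* Take the fence from Lemma 3. Every $p\in K$ meets every disk of $R$. By (1),

$$h_p(u)+g_i(-u)\ge h_p(u)+\lambda(-u)\ge0,$$

so (F2) holds throughout $K$. A disk violates (F1) only if $h_p(u)<\lambda(u)$ at one of the at most $2k$ chord endpoints. Each such condition defines an open halfspace that misses $R$. ∎

We will use the following theorem of Matoušek, Seidel, and Welzl [MSW90]. Every finite multiset in $\mathbb R^3$ has an *$\eta$-net* of size $O(1/\eta)$, that is, a subset meeting every halfspace that contains at least an $\eta$ fraction of the multiset. With $\eta=\Theta(\varepsilon^2)$, Lemma 4 then gives a fence of length $O(1/\varepsilon)$ that rejects only $O(\varepsilon)|K|$ disks of $K$.

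## 3 Maximum Clique

### 3.1 Kernel via the Smallest Disk

Order the disks by nondecreasing radius, breaking ties arbitrarily. The *kernel* $Q_v$ consists of the disk $v$ and all later disks that meet $v$. Every clique is contained in the kernel of its first disk.

**Lemma 5.** *Every kernel has at most $6\omega$ disks. After $O(n\log^2n)$ preprocessing, we can, for any $v$ and $t\ge1$, report $\min\{t,|Q_v|\}$ disks of $Q_v$ in $O(t\log^2n)$ time.*

*Proof.* Divide the plane into six sectors of angle $60^\circ$ around $c_v$. Let $p,q\in Q_v$ have centers in the same sector, with $c_p$ at least as far from $c_v$ as $c_q$. Then

$$\|c_p-c_q\|\le\|c_p-c_v\|\le r_p+r_v\le r_p+r_q.$$

Each sector therefore contributes a clique.

For reporting, build a balanced tree over the sorted disks. At each node, store the additively weighted Voronoi diagram of its disks [For87], with a point location structure. We can then test in $O(\log n)$ time whether a node contains a disk meeting $v$. Start from the $O(\log n)$ nodes that cover the disks after $v$, and descend only into nodes that pass the test. ∎

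### 3.2 Exact and Deterministic Algorithms via Fences

**Theorem 1.** *A maximum clique among $n$ disks can be found deterministically in $2^{O(\sqrt\omega\log\omega)}\,\widetilde O(n)$ time, and hence in $2^{O(\sqrt n\log n)}$ time. The same bound holds for a maximum-weight clique under nonnegative weights, where $\omega$ still denotes the unweighted clique number.*

*Proof.* For each kernel $Q$, list all fences over $Q$ of length less than $\sqrt{8|Q|}$. By Lemma 1, the disks of $Q$ that pass a fence have a bipartite disjointness graph. Find a maximum-weight independent set of this graph by a minimum cut computation. Return the best set found, which is a clique of disks.

Let $K$ be optimal, and let $Q\supseteq K$ be the kernel of its first disk. Lemma 4, with $R=K$ and $\eta=0$, shows that all of $K$ passes one of the listed fences. The output is therefore optimal. By Lemma 5, each of the $n$ kernels costs $2^{O(\sqrt\omega\log\omega)}$ time after it has been reported. ∎

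For approximation, listing all fences of length $O(1/\varepsilon)$ already gives an $n^{O(1/\varepsilon)}$-time scheme. We can remove $\varepsilon$ from the exponent of $n$ by trying only one fence from each group of similar fences.

**Theorem 2.** *A $(1-\varepsilon)$-approximate maximum clique among $n$ disks can be found deterministically in $E(\varepsilon)\,n^{O(1)}$ time.*

*Proof.* We process every kernel, and analyze one, $Q$, that contains a maximum clique $K$. Put $s=|Q|\le6\omega$. By Section 2.3, some fence $F^*$ over $Q$, of length at most $k=O(1/\varepsilon)$, rejects only $O(\varepsilon\omega)$ disks of $K$.

A *link* is one possible step $(a_{i-1},a_i,e_i,g_i)$ of a fence over $Q$. There are polynomially many links. The *range* of a link is the set of disks of $Q$ satisfying (F1) and (F2) for that step. Ranges are cut out by semialgebraic sets of constant complexity in $\mathbb R^3$, so they form a set system of constant VC-dimension.

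Greedily choose a maximal family of ranges whose pairwise symmetric differences have size greater than $\varepsilon^2s$. By the packing lemma [Hau95], such a family in a system of constant VC-dimension has $(1/\varepsilon)^{O(1)}$ members. Assign to each link, as its *type*, a chosen range that differs from its own range in at most $\varepsilon^2s$ disks.

There are $E(\varepsilon)$ sequences of at most $k$ types. For each sequence, find one fence whose links have those types, if one exists. This takes polynomial time: for each choice of $a_0$, search for a path from $a_0$ to $-a_0$ in a layered graph with one copy of $U(Q)$ per layer. For each fence found, compute a maximum clique among the passing disks as in Theorem 1.

Consider the fence found for the type sequence of $F^*$. Its ranges differ from the corresponding ranges of $F^*$ in at most $2\varepsilon^2s$ disks each. It therefore rejects at most $O(\varepsilon\omega)+2k\varepsilon^2s=O(\varepsilon\omega)$ disks of $K$. Rescale $\varepsilon$. ∎

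### 3.3 The Two-Clique Case via MWU

To reach near-linear time, we must avoid building the disjointness graph. A *fractional vertex cover* assigns values $x_v\in[0,1]$ to the vertices so that $x_u+x_v\ge1$ on every edge. We use the following result.

**Lemma 6** (Bhore and Chan [BC24, Lemma 1]). *Suppose a data structure stores a weight for each vertex of a graph, initially 1. Suppose that in $\tau$ time it can change a weight, or return an edge whose endpoints have minimum total weight. Then a fractional vertex cover within a factor $1+O(\delta)$ of the minimum can be computed in $\widetilde O(\delta^{-2}\,\mathrm{OPT}\cdot\tau)$ time, where $\mathrm{OPT}$ is the minimum vertex cover size.*

**Lemma 7.** *Given two cliques $X$ and $Y$ with $s$ disks in total, we can find a clique in $X\cup Y$ whose size is within $\varepsilon s$ of the maximum, in $\widetilde O(s/\varepsilon^2)$ expected time.*

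*Proof.* We first need a dynamic structure that decides whether some stored disk is disjoint from a query disk $q$. Put $f_p(x)=\|x-c_p\|-r_p$. The query asks whether $\max_p f_p(c_q)>r_q$.

The upper envelope of any $t$ such functions has complexity $O(t)$. Indeed, moving $x$ directly away from $c_p$ increases $f_p$ at least as fast as any other function. So every face of the projected envelope is unbounded. Two functions agree at no more than two points of a sufficiently large circle, so the Davenport–Schinzel bound gives $O(t)$ faces. Euler's formula then bounds the vertices and edges. We assume general position here, using symbolic perturbation.

Kaplan et al. [K+20] consider continuous bivariate functions of constant description complexity for which the lower envelope of every subfamily has linear complexity. They support insertion, deletion, and evaluation of the envelope in polylogarithmic expected amortized time. Applying their structure to the functions $-f_p$ answers our query.

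We now follow [BC24, Lemma 3], with disjointness in place of intersection. Keep the disks in a weight-balanced search tree ordered by their current MWU weights, with one such structure at each node. This finds the lightest disk disjoint from a query disk in polylogarithmic time.

Eppstein [Epp95] showed that, for any distance function, a dynamic nearest neighbor structure yields a dynamic bichromatic closest pair structure with an $O(\log^2s)$ amortized overhead. Define the distance between $p\in X$ and $q\in Y$ to be the sum of their weights if they are disjoint, and $\infty$ otherwise. This implements the operations of Lemma 6 for the disjointness graph with $\tau=\operatorname{polylog}s$.

Since $\mathrm{OPT}\le s$, we obtain a fractional cover $x$ of size at most $\mathrm{OPT}+\varepsilon s$ within the stated time. For $t\in(0,1]$, the set

$$C_t=\{p\in X:x_p\ge t\}\cup\{q\in Y:x_q>1-t\}$$

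is a vertex cover. Its average size over $t$ is $\sum_vx_v$. Find the smallest $C_t$ by sorting, and return its complement. ∎

### 3.4 Near-Linear Time via Sampling

**Lemma 8.** *Let $Q$ be a set of $s$ disks containing an unknown clique $K$ with $|K|\ge s/12$. In $E(\varepsilon)\,\widetilde O(s)$ expected time, we can find a clique that has size at least $|K|-O(\varepsilon s)$ with probability at least $1/2$.*

*Proof.* Draw a sample $P$ of $m=\lceil C\varepsilon^{-5}\rceil$ disks from $Q$, independently and uniformly, where $C$ is a large constant. List all fences over $P$ of length at most $C/\varepsilon$. There are $E(\varepsilon)$ of them. For each, split the passing disks of $Q$ by Lemma 1 and apply Lemma 7. Return the largest clique obtained.

With probability at least $0.9$, at least $m/24$ draws belong to $K$. Conditioned on their number, these draws are independent and uniform in $K$.

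By the Vapnik–Chervonenkis theorem [VC71], $O(\eta^{-2}\log(1/\eta))$ such draws estimate the fraction of $K$ in every halfspace to within $\eta$, with probability at least $0.9$. Take $\eta=\varepsilon^2$ and assume both events occur.

Let $R$ be an $\varepsilon^2$-net of the draws from $K$, of size $O(\varepsilon^{-2})$. The algorithm need not know $R$. A halfspace that misses $R$ contains at most $2\varepsilon^2|K|$ disks of $K$. By Lemma 4, one of the listed fences rejects only $O(\varepsilon)|K|$ disks of $K$. Lemma 7 loses at most another $\varepsilon s$. ∎

**Theorem 3.** *Given $n$ disks of arbitrary radii, we can find in $E(\varepsilon)\,\widetilde O(n)$ expected time a clique that has size at least $(1-\varepsilon)\omega$ with high probability.*

*Proof.* Assume $\varepsilon\le1/2$. For every power of two $b\le n$, select each disk independently with probability $\min\{1,C\ln n/(\varepsilon b)\}$.

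For each selected disk $v$, use Lemma 5 to report $Q_v$, abandoning it if it has more than $12b$ disks. Otherwise, run Lemma 8 on $Q_v$ independently $\Theta(\log n)$ times. Return the largest clique seen. For each $b$, the expected total number of reported disks is $O(n\log n/\varepsilon)$, which gives the time bound.

Fix a maximum clique $K$ and the value $b$ with $b\le\omega<2b$. With probability at least $1-n^{-C}$, some disk $v$ among the first $\lceil\varepsilon b\rceil$ disks of $K$ is selected.

Its kernel is not abandoned, because $|Q_v|\le6\omega<12b$. Moreover,

$$|K\cap Q_v|\ge(1-\varepsilon)\omega\ge|Q_v|/12.$$

Lemma 8 therefore finds a clique of size $(1-O(\varepsilon))\omega$ with high probability. Rescale $\varepsilon$. ∎

### 3.5 Other Convex Shapes

The fence construction does not require the objects to be centrally symmetric. This lets us treat shapes not covered by [BGM20].

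**Corollary 1.** *Fix a planar convex body $B$ with smooth boundary and constant description complexity. For $n$ positive homothets of $B$, MC can be solved in $2^{O(\sqrt\omega\log\omega)}n^{O(1)}$ time, and $(1-\varepsilon)$-approximated deterministically in $E(\varepsilon)\,n^{O(1)}$ time.*

*Proof.* Place the origin in the interior of $B$. The homothet $c+rB$ has support function $\langle c,u\rangle+r\,h_B(u)$, and (1) holds for all compact convex sets. Redefine a wave as any function of this form, with $r$ an arbitrary real number.

Divided by $h_B(u)>0$, a wave becomes an affine function of $y(u)=u/h_B(u)$. The points $y(u)$ trace the boundary of the polar body in the same cyclic order as the directions. This curve is strictly convex because $B$ is smooth. Hence the three facts about waves remain true.

In Lemma 3, lift the points $(y(u),\lambda(u)/h_B(u))$ instead. The resulting triangulation transfers to the unit circle through the common cyclic order. The rest of Section 2 is unchanged.

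Finally, every member of $Q_v$ contains a translate of $v$ that meets $v$, obtained by shrinking it about a common point. A constant number of points, depending only on $B$, pierce all these translates. Thus $|Q_v|=O(\omega)$. Compute the kernels by testing all pairs, and follow Theorems 1 and 2. ∎

## 4 Dynamic Maximum Clique

An insertion or deletion changes the clique number by at most 1. As in [BC24], we can therefore postpone recomputation for a number of updates proportional to the optimum. We apply this separately to local instances whose sizes are proportional to their own optima.

**Theorem 4.** *Consider a set of at most $n$ disks with radii in $[1,\Phi]$, subject to insertions and deletions. We can maintain a clique in $E(\varepsilon)\,\Phi^2\operatorname{polylog}(n\Phi)$ expected amortized update time. At any fixed time, it is $(1-\varepsilon)$-approximate with high probability.*

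*Proof.* For each integer $i$ with $1\le2^i\le\Phi$, consider the grid of side $2^i$. For a cell $\sigma$, let $\sigma^+$ be the concentric square of side $5\cdot2^i$. Let $Q_\sigma$ be the set of disks of radius at least $2^i$ that meet $\sigma^+$. We store the nonempty sets in a dictionary. They have three properties.

1. *Every clique lies in some $Q_\sigma$.* Let its smallest disk have radius in $[2^i,2^{i+1})$, and let $\sigma$ contain that disk's center. This disk lies inside $\sigma^+$, and all other members meet it.

2. *Each $Q_\sigma$ has a clique of size at least $|Q_\sigma|/100$.* Every member contains a disk of radius $2^i$ that meets $\sigma^+$. It therefore contains a grid vertex in the concentric square of side $9\cdot2^i$. There are at most 100 such vertices.

3. *Each disk belongs to $O(\Phi^2)$ sets.* A disk of radius $r\ge2^i$ belongs to $O((r/2^i)^2)$ sets at scale $i$, and these bounds form a geometric series.

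Divide the updates to each $Q_\sigma$ into phases. Suppose that $Q_\sigma$ has $s$ disks and clique number $\omega_0$ when a phase begins. Compute a $(1-\varepsilon)$-approximate clique by Theorem 3, using the global bound $n$ to set the failure probability.

During the next $\lfloor\varepsilon s/100\rfloor$ updates to $Q_\sigma$, only remove deleted disks from the stored clique. Start a new phase at the following update. A priority queue identifies the largest stored clique over all cells.

By property 2, at most $\varepsilon\omega_0$ updates occur without recomputation. Throughout the phase, the stored clique has size at least $(1-2\varepsilon)\omega_0$, while the clique number of $Q_\sigma$ is at most $(1+\varepsilon)\omega_0$. Property 1 gives a global ratio of $1-O(\varepsilon)$.

Each recomputation is charged to the updates of the preceding phase, at a cost of $E(\varepsilon)\operatorname{polylog}n$ per update to $Q_\sigma$. Property 3 gives the stated time bound. Rescale $\varepsilon$. ∎

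## 5 Conclusion

Fences reduce maximum clique for disks to bipartite vertex cover after guessing $O(\sqrt\omega)$ disks, or $O(1/\varepsilon)$ disks when approximation is allowed. This gives a $2^{\widetilde O(\sqrt n)}$-time exact algorithm and a deterministic EPTAS. Together with implicit MWU and periodic rebuilding, it also gives a near-linear-time scheme and a dynamic scheme.

The polynomial-time solvability of exact MC remains unresolved here. It would also be interesting to obtain sublinear update time for unrestricted radii, and to match our bounds when only the graph is given.
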